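# Sharp optimality gap of one-step learning MPC for constrained linear stochastic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joa and Borrelli proposed a one-step learning Model Predictive Control (MPC) for infinite horizon expected-cost problems with linear dynamics and hard constraints. Their bound on its limiting optimality gap is linear in the mesh of the disturbance discretization. It assumes that the limiting closed loop stays inside the learned set and that the task ends in bounded time. We keep their controller, extend the learning step, and replace these assumptions by a margin condition on the problem data. In dimension $n$, with $M$ disturbance nodes and $N$ explored states per episode, the gap decreases geometrically to $O(M^{-2/n}+N^{-2/n})$ at every interior point of the maximal robust control invariant set. This holds for bounded disturbance densities, and for all disturbance laws up to a factor $\log^3M$. Both exponents are optimal for the learned value function. Without the margin, every controller based on invariant polytopes can be arbitrarily far from optimal.

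**Index Terms:** Convex order, learning, optimal control, predictive control.

## I. Introduction

We consider the optimal control problem (OCP)

$$
\begin{aligned}
Q^\star(x_S)=\inf_{\pi}\ &\mathbb E\sum_{k=0}^\infty \ell(x_k,u_k)\\
\text{s.t. }\ &x_{k+1}=Ax_k+Bu_k+w_k,\quad u_k=\pi(x_k),\quad x_0=x_S,\\
&x_k\in\mathcal X,\ u_k\in\mathcal U\ \text{ for all disturbance sequences}.
\end{aligned}\tag{1}
$$

Here $x_k\in\mathbb R^n$, the disturbances are i.i.d. and bounded, and the convex cost vanishes on a target set $\mathcal O$.

Joa and Borrelli [1] approximate (1) by a one-step MPC whose terminal set $\mathcal{SS}^j$ and terminal cost $Q^j$ are learned over episodes. They replace the expectation by a sum over $M$ nodes with mesh $\delta$. Their main result [1, Thm. 3] states that

$$0\le Q^\infty(x_S)-Q^\star(x_S)\le cTL^\infty\delta. \tag{2}$$

It assumes that the limiting closed loop stays in the interior of $\mathcal{SS}^\infty$, and that both this loop and the optimal one reach $\mathcal O$ within $T$ steps. The constant $c$ and the Lipschitz constant $L^\infty$ of $Q^\infty$ depend on the unknown limit. Since $\delta$ is at least of order $M^{-1/n}$, so is the right side of (2).

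For deterministic systems, Rosolia et al. [2] prove optimality of learning MPC under a constraint qualification at its fixed point. Yang [3] gives a first-order bound for convex value iteration with a finite horizon and finitely supported noise. Complexity bounds for dual dynamic programming [4], [5] concern lower approximations by Lipschitz cuts, with a finite or discounted horizon. Liu and Ozay [6] prove that backward reachable sets converge geometrically to the maximal robust control invariant set. We adapt their use of convex combinations with that set to value functions.

The discretization in [1] is of Edmundson–Madansky type [7] and is also known as dual quantization [8]. Its error is of second order for smooth integrands [8]. The rate $M^{-2/n}$ is known for Lebesgue integrals of bounded convex functions on a cube [9]. These results do not give a bound for (1), where $Q^\star$ need not be smooth and errors accumulate without discounting.

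Our contributions are the following.

- We prove an explicit bound after every episode, on the whole interior of the maximal invariant set (Theorem 2). We assume no interiority of the closed loop, no bounded completion time, no Lipschitz constant and no initial controller from $x_S$.
- We improve the rate from $M^{-1/n}$ to $M^{-2/n}$, with a logarithmic loss for general laws (Corollary 1). For bounded densities, refining the nodes during learning gives $Q^j\to Q^\star$ (Corollary 2).
- We prove that the exponent $2/n$ is optimal in the number of nodes and in the number of stored states (Theorem 3).
- We prove that our margin condition cannot be dropped, whatever exploration is used (Theorem 4).

The online controller is that of [1]. The learning step gains one seed polytope and an additional exploration step. For the limiting bound, one random state per episode is enough (Corollary 3).

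*Notation:* $\oplus$ and $\ominus$ are the Minkowski sum and the Pontryagin difference, and $\mathbb B$ is the closed Euclidean unit ball. Functions equal $+\infty$ outside their domains. Constants $C,c>0$ may change from line to line. We use the cancellation law: if $S\oplus P\subset S'\oplus P$, with $S'$ closed and convex and $P$ nonempty and compact, then $S\subset S'$.

## II. Problem Setup

### A. System Dynamics and Constraints

A set $S\subset\mathcal X$ is *robust control invariant* (RCI) if each $x\in S$ has an input $u\in\mathcal U$ with $(Ax+Bu)\oplus\mathcal W\subset S$, where $\mathcal W$ is the disturbance set.

**Assumption 1.** The sets $\mathcal X$ and $\mathcal U$ are bounded polytopes. The support of the law $p$ of $w_k$ is a bounded polytope $\mathcal W$ with $0\in\operatorname{int}\mathcal W$.

**Assumption 2.** There are a nonempty polytope $\mathcal O\subset\mathcal X$ and a gain $K$ with $K\mathcal O\subset\mathcal U$ and $(A+BK)\mathcal O\oplus\mathcal W\subset\mathcal O$.

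**Assumption 3.** The cost $\ell\ge0$ is convex and Lipschitz on $\mathcal X\times\mathcal U$. It satisfies $\ell(x,Kx)=0$ for $x\in\mathcal O$, and $\ell(x,u)>0$ whenever $x\notin\mathcal O$.

**Assumption 4 (Margin).** For some $\eta_0>0$, a nonempty polytope $\mathcal D_0\subset\mathcal X$ is RCI for the disturbance set $\mathcal W\oplus\eta_0\mathbb B$.

**Remark 1.** Assumptions 1–3 are the setting of [1], with two qualifications. We require positivity of $\ell$ off $\mathcal O$ for all inputs, as the proof of [1, Thm. 2] does. We also take $\mathcal X$ bounded. Under the finite-time assumption of [1], intersecting $\mathcal X$ with a large box leaves $Q^\star(x_S)$ unchanged.

Assumption 4 holds if Assumption 2 can be met with $\theta\mathcal W$ for some $\theta>1$. It can therefore fail only at the largest admissible noise level. It also holds under the usual tube MPC condition that a robust invariant polytope $\mathcal E$ of $A+BK$ satisfies $\mathcal E\subset\operatorname{int}\mathcal X$ and $K\mathcal E\subset\operatorname{int}\mathcal U$. In that case take $\mathcal D_0=\theta\mathcal E$ with $\theta>1$ close to $1$.

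We rescale the state and the cost so that $\operatorname{diam}\mathcal X\le1$ and $\ell\le1$. Then $\operatorname{diam}\mathcal W\le1$. Define

$$b(w)=\operatorname{dist}(w,\partial\mathcal W),\qquad \sigma=\tfrac14\mathbb E\,b(w)>0,\qquad \mathcal W_\sigma=\mathcal W\ominus\sigma\mathbb B .$$

Since $b\le\sigma+\mathbf 1_{\mathcal W_\sigma}$ on $\mathcal W$, we have $p(\mathcal W_\sigma)\ge\sigma$. By cancellation,

$$z\oplus\mathcal W\subset\mathcal O\oplus\sigma\mathbb B\quad\Longrightarrow\quad z\oplus\mathcal W_\sigma\subset\mathcal O. \tag{3}$$

Let $\ell_0>0$ be the minimum of $\ell$ over the points of $\mathcal X\times\mathcal U$ with $\operatorname{dist}(x,\mathcal O)\ge\sigma/2$, or $1$ if there are none. Put

$$\phi(x)=\ell_0\max\{\operatorname{dist}(x,\mathcal O)-\sigma/2,\,0\},\qquad \beta=\frac{\ell_0\sigma}{4}\min_{v}\,p\big(v\oplus\tfrac\sigma4\mathbb B\big),$$

where $v$ ranges over the vertices of $\mathcal W$. The function $\phi$ is convex and $1$-Lipschitz, $\phi(x)\le\ell(x,u)$, and $0<\beta\le\sigma$.

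The following dichotomy takes the place of a bounded completion time. Each step either has a fixed chance of ending the task or leads to a fixed expected cost.

**Lemma 1.** *For every $z$, either $z\oplus\mathcal W\subset\mathcal O\oplus\sigma\mathbb B$ or $\mathbb E\,\phi(z+w)\ge\beta$.*

*Proof.* If the inclusion fails, some vertex $v$ has $\operatorname{dist}(z+v,\mathcal O)>\sigma$. Then $\phi(z+w)\ge\ell_0\sigma/4$ whenever $\|w-v\|\le\sigma/4$. ∎

### B. Optimal Control Problem

Let $\mathcal C$ be the largest RCI set. It is compact and convex, because closures and convex hulls of RCI sets are RCI. Every feasible policy keeps the state in $\mathcal C$. Write $d(x)=\operatorname{dist}(x,\partial\mathcal C)$.

**Proposition 1.** *Under Assumptions 1–3, $Q^\star$ is convex and lower semicontinuous, and $0\le Q^\star\le\sigma^{-2}$ on $\mathcal C$. For $x\in\mathcal C$,*

$$Q^\star(x)=\min\{\ell(x,u)+\mathbb E\,Q^\star(Ax+Bu+w):\ u\in\mathcal U,\ Ax+Bu\in\mathcal C\ominus\mathcal W\}. \tag{4}$$

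*Proof.* Let $\mathcal T$ be the operator on the right of (4). It preserves nonnegativity, convexity and lower semicontinuity. The iterates $\mathcal T^k0$ increase to some $V\le Q^\star$. Monotone convergence and compactness of $\mathcal U$ give $\mathcal TV=V$. A Borel selection of minimizers then has cost at most $V$, so $V=Q^\star$.

For the upper bound, let $g(x)$ be the least $t\in[0,1]$ with $x\in(1-t)\mathcal O\oplus t\mathcal C$. Write $x=(1-t)o+ty$ with $t=g(x)$, $o\in\mathcal O$ and $y\in\mathcal C$. Apply the same convex combination of $Ko$ and an input that keeps $y$ in $\mathcal C$. The stage cost is at most $t$. If $\bar o,\bar y\in\mathcal X$ are the nominal successors, the next state is

$$x^+=(1-t)(\bar o+w)+t(\bar y+w),$$

so $g(x^+)\le t$. If $w\in\mathcal W_\sigma$, then $w'=w+\sigma t(\bar y-\bar o)$ lies in $\mathcal W$, and

$$x^+=(1-t')(\bar o+w')+t'(\bar y+w'),\qquad t'=(1-\sigma)t .$$

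Hence $\mathbb E\,g(x^+)\le(1-\sigma^2)g(x)$. This gives $\mathcal T(g/\sigma^2)\le g/\sigma^2$, and so $Q^\star\le g/\sigma^2\le\sigma^{-2}$. ∎

**Remark 2.** Bounded completion time fails even in simple problems with the cost used in [1]. Take $x^+=x+u+w$, $\mathcal W=\mathcal O=[-1,1]$, $\mathcal X=\mathcal U=[-4,4]$, and $\ell=\operatorname{dist}(x,\mathcal O)^2+\operatorname{dist}(u,\mathcal O)^2$. The input $u=-x$ shows that $Q^\star\le2\operatorname{dist}(\cdot,\mathcal O)^2$.

At $x>1$, a nominal successor $z\le0$ has input cost at least $(x-1)^2$. For small $z>0$, the input cost and future cost add up to at most $(x-1-z)^2+2z^2$, which is smaller. So the optimal $z$ is positive, and the next state again exceeds $1$ with positive probability.

## III. Approach

### A. The One-Step Controller

A *rule* consists of nodes $\tilde w_1,\dots,\tilde w_M\in\mathcal W$, which include the vertices of $\mathcal W$, and Borel functions $\mu_m\ge0$ with

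$$\sum_m\mu_m(w)=1,\qquad \sum_m\mu_m(w)\tilde w_m=w .$$

Its weights are $p_m=\mathbb E\,\mu_m(w)$, and its mesh is $\delta=\sup\{\|w-\tilde w_m\|:\mu_m(w)>0\}$. For convex $f$, Jensen's inequality gives

$$\hat{\mathbb E}f:=\sum_mp_mf(\tilde w_m)\ge\mathbb Ef(w). \tag{5}$$

In episode $j$, the controller of [1] applies at $x\in\mathcal X$ a minimizer, say the one of least norm, of

$$\hat V^j(x)=\min\Big\{\ell(x,u)+\sum_mp_mQ^{j-1}(Ax+Bu+\tilde w_m):\ u\in\mathcal U,\ Ax+Bu\in\mathcal{SS}^{j-1}\ominus\mathcal W\Big\}. \tag{6}$$

The episode ends when the state enters $\mathcal O$, after which $u=Kx$. The rule may be fixed, as in [1]. It may also change between episodes, provided that $\hat{\mathbb E}f$ does not increase for any convex $f$.

### B. Accuracy of a Rule

Let $\mathcal F$ be the class of continuous convex functions $f:\mathcal W\to[0,1]$.

**Definition 1.** A rule has *accuracy* $\varepsilon>0$ if, for each $f\in\mathcal F$, there are points $w'_m\in\mathcal W$ with

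$$\|w'_m-\tilde w_m\|\le\varepsilon,\qquad \sum_mp_mf(w'_m)\le\mathbb Ef+\varepsilon .$$

The function $1-b$ belongs to $\mathcal F$ and is $1$-Lipschitz, so $\hat{\mathbb E}b\ge4\sigma-2\varepsilon$. Consequently

$$\varepsilon\le\sigma\quad\Longrightarrow\quad\sum_{m:\,\tilde w_m\in\mathcal W_\sigma}p_m\ge\sigma. \tag{7}$$

**Proposition 2.**

*(a) Every rule has accuracy $\delta$. It also has accuracy $\big(\mathbb E\sum_m\mu_m(w)\|\tilde w_m-w\|^2\big)^{1/3}$.*

*(b) If $p$ has a density bounded by $\bar p$, every rule satisfies $\hat{\mathbb E}f-\mathbb Ef\le n^2\bar pL\delta^2$ for convex $L$-Lipschitz $f$.*

*(c) If $p$ has a density bounded by $\bar p$, then for each integer $q\ge1$ there is an explicit rule with $M\le Cq^n$, $\delta\le n\pi/(2q)$ and accuracy $C\bar p\,q^{-2}$. Doubling $q$ does not increase $\hat{\mathbb E}f$ for convex $f$.*

*(d) For every law $p$ and all large $M$, some rule with at most $M$ nodes has accuracy $CM^{-2/n}\log^3M$.*

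*The constants $C$ depend only on $\mathcal W$.*

The proof is in the Appendix.

**Remark 3.** If $n\ge2$ and the nodes other than the vertices are sampled from a density, they miss the edges of $\mathcal W$. The midpoint of an edge is then represented by its endpoints, so $\delta$ does not tend to zero. The second bound in (a) covers this case. It tends to zero if $p(\partial\mathcal W)=0$, the nodes become dense, and $\mu(w)$ minimizes $\sum_m\mu_m\|\tilde w_m\|^2$ as in [1].

## IV. Learning the Safe Set and the Value Function

Assumptions 1–4 hold throughout Sections IV and V. Given the finitely many pairs $(x_i,J_i)$ stored by the end of episode $j$, we set, as in [1],

$$\mathcal{SS}^j=\operatorname{conv}\{x_i\},\qquad Q^j(x)=\min\Big\{\sum_i\lambda_iJ_i:\ \lambda\ge0,\ \sum_i\lambda_i=1,\ \sum_i\lambda_ix_i=x\Big\}.$$

### A. Initialization

Let $\mathcal D=(1-\sigma)\mathcal O\oplus\sigma\mathcal D_0$ and $\eta=\sigma\eta_0$. Then $\mathcal D\subset\mathcal X\cap(\mathcal O\oplus\sigma\mathbb B)$. By combining inputs, each $\xi\in\mathcal D$ has an input $v\in\mathcal U$ with

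$$(A\xi+Bv)\oplus\mathcal W\oplus\eta\mathbb B\subset\mathcal D. \tag{8}$$

Define

$$\kappa=\min\{\eta/3,\ \beta\sigma^2/8\}.$$

We require the rule of episode $j$ to have accuracy $\varepsilon_j$, with $\kappa\ge\varepsilon_1\ge\varepsilon_2\ge\cdots$.

We store the vertices of $\mathcal O$ with value $0$ and those of $\mathcal D$ with value $1/\sigma$. Further pairs with $J_i\ge0$ and $J_i\ge\hat V^1(x_i)$ may be included, such as the tube data of [1].

### B. Exploration and Update

Let $H=5/(\kappa\sigma^2)$ and $R=H+1$, and fix $o\in\mathcal O$. The set

$$\mathcal G^j=\{(x,r):\hat V^j(x)\le r\le H\}\subset\mathbb R^{n+1}$$

is nonempty, compact and convex. It lies in the ball of radius $R$ about $(o,0)$.

On the concentric sphere of radius $2R$, choose $N_j$ points forming a $\rho_j$-net, where $\rho_j=c_nRN_j^{-1/n}$ and $c_n$ depends only on $n$. Project each point onto $\mathcal G^j$. Each projection is a convex program of essentially the same size as (6).

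For each projection $(x,r)$, store $(x,\hat V^j(x))$. Any finite number of other feasible states may be stored in the same way, including the closed-loop states and those explored in [1]. Put

$$a_j=\rho_j^2/(4R)=O(N_j^{-2/n}).$$

The next lemma uses the construction of Dudley [10] and Bronshtein and Ivanov [11].

**Lemma 2.** *If $\hat V^j\le\gamma$ on $y\oplus a_j\mathbb B$ and $\gamma+2a_j\le H$, then $Q^j(y)\le\gamma+a_j$.*

*Proof.* Let $P$ be the convex hull of the projections. For a unit vector $\nu$, let $e$ maximize $\nu^\top e$ over $\mathcal G^j$. Choose $s\ge R$ so that $z_0=e+s\nu$ lies on the sphere. Let $z$ be a net point within $\rho_j$ of $z_0$, and let $e'$ be its projection. Since $(z-e')^\top(e-e')\le0$,

$$s\,\nu^\top(e-e')=(z_0-e)^\top(e-e')\le\rho_j\|e-e'\|-\|e-e'\|^2\le\rho_j^2/4 .$$

Thus $\mathcal G^j\subset P\oplus a_j\mathbb B$. The ball of radius $a_j$ about $(y,\gamma+a_j)$ lies in $\mathcal G^j$, so cancellation gives $(y,\gamma+a_j)\in P$. Finally, $P$ lies in the epigraph of $Q^j$. ∎

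### C. Properties of the Learned Functions

The following monotonicity is as in [1].

**Proposition 3.** *For all $j\ge0$, we have $Q^{j+1}\le Q^j$, $\hat V^{j+2}\le\hat V^{j+1}$, and*

$$\hat V^{j+1}\le Q^j. \tag{9}$$

*Proof.* Adding data cannot increase $Q^j$, which gives the first two claims. Since $\hat V^{j+1}$ is convex, (9) follows once $\hat V^{j+1}(x_i)\le J_i$ for all stored pairs. By monotonicity, it suffices to check each pair when it is stored.

Only the seeds need an argument. At a vertex of $\mathcal O$, the input $Kx$ gives value $0$. At a vertex of $\mathcal D$, use the input from (8). By (3) and (7), successors of total weight at least $\sigma$ lie in $\mathcal O$. The others lie in $\mathcal D$. The value is therefore at most $1+(1-\sigma)/\sigma=1/\sigma$. ∎

## V. Controller Properties

### A. Feasibility and Convergence

Let $J_{\rm cl}^{j}(x)$ be the expected closed-loop cost of episode $j$ from $x$, under the true law $p$.

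**Theorem 1.** *From any $x\in\mathcal{SS}^j$, the controller of episode $j+1$ is recursively feasible and satisfies the constraints. Moreover,*

$$Q^\star(x)\le J_{\rm cl}^{j+1}(x)\le Q^j(x),$$

*and the time $\tau$ to reach $\mathcal O$ satisfies $\mathbb E\tau\le(1+Q^j(x))/\beta$.*

*Proof.* By (9), problem (6) is feasible on $\mathcal{SS}^j$, and its terminal constraint keeps the state there. By (5) and (9),

$$Q^j(x)\ge\ell(x,u)+\mathbb E\,Q^j(x^+).$$

Summing over time gives the cost bounds.

The function $h=1+Q^j-\phi$ is at least $1$. Lemma 1 and (3) give

$$\mathbb E\big[h(x^+)\mathbf 1_{x^+\notin\mathcal O}\big]\le\mathbb P(x^+\notin\mathcal O)+Q^j(x)-\phi(x)-\mathbb E\,\phi(x^+)\le h(x)-\beta .$$

Summing up to $\tau$ gives $\beta\,\mathbb E\tau\le h(x)$. ∎

### B. Optimality

**Theorem 2.** *Let $\kappa\ge a_1\ge a_2\ge\cdots$, and define*

$$t_0=1,\qquad t_j=\max\{(1-\kappa)t_{j-1},\ \varepsilon_j/\kappa,\ a_j/\kappa\}.$$

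*Every $x\in\mathcal C$ with $d(x)\ge2t_j$ belongs to $\mathcal{SS}^j$ and satisfies*

$$0\le J_{\rm cl}^{j+1}(x)-Q^\star(x)\le Q^j(x)-Q^\star(x)\le\frac{2}{\sigma^2}\Big(\frac2\kappa+\frac1{d(x)}\Big)t_j. \tag{10}$$

*Proof.* Now let $h=1+Q^\star-\phi$, so that $1\le h\le2\sigma^{-2}$ on $\mathcal C$. We prove by induction that

$$Q^j\big((1-t_j)x+t_j\xi\big)\le Q^\star(x)+\frac{2t_j}{\kappa}h(x)\qquad\text{for all }x\in\mathcal C,\ \xi\in\mathcal D\ominus\kappa\mathbb B. \tag{11}$$

For $j=0$, this follows from $Q^0\le1/\sigma$ on $\mathcal D$.

Assume (11) for $j-1$. Write $s=t_{j-1}$, $t=t_j$ and $\varepsilon=\varepsilon_j$. Then $(1-\kappa)s\le t\le s$ and $\varepsilon,a_j\le\kappa t$.

Fix $x\in\mathcal C$ and any $\xi\in\mathcal D$. Let $u$ attain the minimum in (4), and let $v$ satisfy (8). Denote the nominal successors by $\bar x$ and $\bar\xi$. At $y=(1-t)x+t\xi$, we try the input $(1-t)u+tv$. Its stage cost is at most $\ell(x,u)+t$, and its nominal successor is $\bar y=(1-t)\bar x+t\bar\xi$.

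*Step 1: feasibility.* A finite, lower semicontinuous convex function on a polytope is continuous [12, Thm. 10.2]. Hence $\sigma^2Q^\star(\bar x+\cdot)\in\mathcal F$. Take the points $w'_m$ of Definition 1 for this function, and put $x_m=\bar x+w'_m\in\mathcal C$. By (4),

$$\ell(x,u)+\sum_mp_mQ^\star(x_m)\le Q^\star(x)+\varepsilon/\sigma^2. \tag{12}$$

Direct substitution gives $\bar y+\tilde w_m=(1-s)x_m+s\xi_m$, where

$$\xi_m=\bar\xi+\tilde w_m+\frac{s-t}{s}(\bar x-\bar\xi)+\frac{1-s}{s}(\tilde w_m-w'_m).$$

The last two terms have norm at most $\kappa$ each. Since $\eta\ge3\kappa$, (8) gives $\xi_m\in\mathcal D\ominus\kappa\mathbb B$. The induction hypothesis therefore applies at every point $\bar y+\tilde w_m$. The nodes include the vertices of $\mathcal W$, so $\bar y\oplus\mathcal W\subset\mathcal{SS}^{j-1}$. The input is thus feasible in (6).

*Step 2: contraction.* Let $I=\{m:\bar y+\tilde w_m\notin\mathcal O\}$. We claim that

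$$\sum_{m\in I}p_m-\sum_mp_m\phi(x_m)\le1-\beta+\varepsilon. \tag{13}$$

Suppose first that $\bar x\oplus\mathcal W\subset\mathcal O\oplus\sigma\mathbb B$. The same inclusion holds for $\bar\xi$, and hence for $\bar y$. Then (3) and (7) give $\sum_{m\in I}p_m\le1-\sigma\le1-\beta$.

Otherwise, Lemma 1, (5) and the Lipschitz property of $\phi$ give $\sum_mp_m\phi(x_m)\ge\beta-\varepsilon$. This proves (13).

Now use $Q^\star-\phi\ge0$, (12), (13) and $\ell(x,u)\ge\phi(x)$ to get

$$\sum_{m\in I}p_mh(x_m)\le h(x)-\beta+2\varepsilon/\sigma^2\le(1-2\kappa)h(x). \tag{14}$$

The last step holds because $2\varepsilon/\sigma^2\le\beta/4$ and $2\kappa h\le\beta/2$.

*Step 3: update.* Since $Q^{j-1}$ vanishes on $\mathcal O$, the induction hypothesis, (12) and (14) give

$$\hat V^j(y)\le Q^\star(x)+t+\frac{\varepsilon}{\sigma^2}+\frac{2s}{\kappa}(1-2\kappa)h(x).$$

We have $s(1-2\kappa)\le t(1-\kappa)$, $\varepsilon/\sigma^2\le t/8$ and $h\ge1$. Therefore

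$$\hat V^j(y)\le\gamma:=Q^\star(x)+\frac{2t}{\kappa}h(x)-\frac t2\qquad\text{for all }y\in(1-t)x\oplus t\mathcal D .$$

If $\xi\in\mathcal D\ominus\kappa\mathbb B$, this set contains the ball of radius $a_j\le\kappa t$ about $(1-t)x+t\xi$. Also $a_j\le t/4$, so

$$\gamma+2a_j\le\sigma^{-2}(1+4/\kappa)\le H .$$

Lemma 2 now gives (11).

*Step 4: conclusion.* Let $x\in\mathcal C$ satisfy $d(x)\ge2t$. Then $t\le1/4$. Pick $\xi\in\mathcal D\ominus\kappa\mathbb B$, which is possible by (8), and put

$$x'=x+\frac{t}{1-t}(x-\xi).$$

Then $x=(1-t)x'+t\xi$ and $\|x'-x\|\le2t\le d(x)$. So $x'\in\mathcal C$, and convexity gives

$$Q^\star(x')\le Q^\star(x)+\frac{2t}{\sigma^2d(x)} .$$

Applying (11) at $x'$ proves the last inequality of (10). The others are in Theorem 1. ∎

The interiority assumption of [1], read at time zero, already implies $x_S\in\operatorname{int}\mathcal C$. So the theorem covers the initial states considered there.

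**Corollary 1.** *Fix $x\in\operatorname{int}\mathcal C$. Use a fixed rule and $N$ projections per episode. Once $j$, $N$ and $1/\varepsilon$ exceed thresholds that depend only on the problem and on $x$,*

$$Q^j(x)-Q^\star(x)\le C\big((1-\kappa)^j+N^{-2/n}+\varepsilon\big),$$

*with $C$ also depending only on the problem and on $x$. The following values of $\varepsilon$ are valid.*

| Disturbance law | Rule | $\varepsilon$ |
|---|---|---|
| any | any | $\delta$ |
| any | Proposition 2(d) | $CM^{-2/n}\log^3M$ |
| bounded density | Proposition 2(c) | $CM^{-2/n}$ |
| bounded density, with $Q^\star$ Lipschitz on $\mathcal C$ | any | $C\delta^2$ |

*For a bounded density, $Q^\star$ is Lipschitz whenever $\mathcal C$ is a polytope.*

*Proof.* Here $t_j=\max\{(1-\kappa)^j,\varepsilon/\kappa,a_1/\kappa\}$, which gives the first three rows. Definition 1 was used only for $1-b$ and for the functions $\sigma^2Q^\star(\bar x+\cdot)$. In the last row these are uniformly Lipschitz, so Proposition 2(b) applies with $w'_m=\tilde w_m$.

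For the final claim, let $z,z'\in\mathcal C\ominus\mathcal W$. Along each line parallel to $z-z'$, the convex function $Q^\star$ has variation at most $2\sigma^{-2}$ within $\mathcal C$. Fubini's theorem gives

$$|\mathbb E\,Q^\star(z+w)-\mathbb E\,Q^\star(z'+w)|\le2\bar p\sigma^{-2}\|z-z'\| .$$

The objective in (4) is therefore Lipschitz. If $\mathcal C$ is a polytope, the feasible set in (4) has a polyhedral graph, so it is Lipschitz in $x$ by Hoffman's bound [13]. ∎

**Corollary 2.** *Let $p$ have a bounded density. In episode $j$, use the rule of Proposition 2(c), with $q$ the least power of two above $C(1-\kappa)^{-j/2}$. Let $M_j$ be its number of nodes, and take $N_j=\lceil C(1-\kappa)^{-jn/2}\rceil$. If $C$ is large enough, then locally uniformly on $\operatorname{int}\mathcal C$,*

$$Q^j-Q^\star=O\big((1-\kappa)^j\big)=O\big((M_j+N_1+\dots+N_j)^{-2/n}\big).$$

*Proof.* We have $\varepsilon_j,a_j\le\kappa(1-\kappa)^j$, so $t_j=(1-\kappa)^j$. The sum $M_j+N_1+\dots+N_j$ is $O((1-\kappa)^{-jn/2})$. ∎

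The Gaussian sampling step of [1] can replace the projections if it is not truncated to the current safe set.

**Corollary 3.** *Use a fixed rule of accuracy $\varepsilon\le\kappa$. Instead of projecting, draw one state per episode, with conditional density uniformly bounded below on $\mathcal X$. Store it whenever (6) is feasible there. Almost surely, every $x\in\mathcal C$ with $d(x)\ge2\varepsilon/\kappa$ satisfies*

$$0\le Q^\infty(x)-Q^\star(x)\le\frac{2}{\kappa\sigma^2}\Big(\frac2\kappa+\frac1{d(x)}\Big)\varepsilon .$$

*Proof.* Almost surely, the episodes split into consecutive finite blocks such that the draws of each block meet every open ball of radius $\varepsilon/2$ contained in $\mathcal X$.

Suppose that $\hat V^j\le\gamma$ on $y\oplus\varepsilon\mathbb B$ at the start of a block. By Proposition 3, all draws of the block that fall in this ball are stored with values at most $\gamma$. They meet every open half of the ball, so their convex hull contains $y$. Thus Lemma 2 holds for blocks with $a_j=\varepsilon$. The proof of Theorem 2 then applies with blocks in place of episodes. ∎

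## VI. Sharpness of the Results

### A. The Exponents

**Theorem 3.** *Let Assumptions 1–3 hold, and let $p$ have a bounded density. Suppose that, for some $\alpha>0$, the function $\ell(x,u)-\alpha\|x\|^2$ is convex on $\mathcal N\times\mathcal U$, where*

$$\mathcal N=(Ax_S\oplus B\mathcal U\oplus\mathcal W)\cap\mathcal X .$$

*Let $x_S\in\mathcal C$. For every rule with $M$ nodes and every set of $S$ stored pairs with nonnegative values that satisfies (9),*

$$Q^j(x_S)-Q^\star(x_S)\ge c\,\big(M^{-2/n}+S^{-2/n}\big),$$

*where $c>0$ depends only on the problem.*

*Proof.* We may assume $Q^j(x_S)<\infty$. As in Theorem 1, (9) implies $Q^j\ge Q^\star$. Let $z$ be the nominal successor chosen by the MPC at $x_S$, and put $f=Q^\star(z+\cdot)$. By (4) and (9),

$$Q^j(x_S)-Q^\star(x_S)\ge\hat{\mathbb E}\,Q^j(z+\cdot)-\mathbb Ef. \tag{15}$$

Partial minimization in (4) shows that $f-\alpha\|\cdot\|^2$ is convex on $\mathcal W$. Let $w\in\mathcal W_\sigma$, and let $\zeta$ be a subgradient of $f$ at $w$. Then, for all $w'$,

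$$f(w')\ge f(w)+\zeta^\top(w'-w)+\alpha\min\{\|w'-w\|,\sigma\}^2 .$$

Indeed, this holds on $w\oplus\sigma\mathbb B$ by strong convexity, and $f$ minus its affine minorant is nondecreasing along rays from $w$.

Suppose $w$ is a convex combination of points of a finite set $Z$. The same combination of values of $f$ then exceeds $f(w)$ by at least $\alpha\min\{\operatorname{dist}(w,Z),\sigma\}^2$. For small $c$, the balls of radius $c|Z|^{-1/n}$ about the points of $Z$ have total probability at most $\sigma/2$. Since $p(\mathcal W_\sigma)\ge\sigma$, the expected excess is at least a constant times $|Z|^{-2/n}$.

Taking $Z$ to be the nodes gives

$$\hat{\mathbb E}\,Q^j(z+\cdot)\ge\hat{\mathbb E}f\ge\mathbb Ef+cM^{-2/n}.$$

Taking $Z=\{x_i-z\}$ and using $J_i\ge Q^\star(x_i)$ gives

$$\hat{\mathbb E}\,Q^j(z+\cdot)\ge\mathbb E\,Q^j(z+w)\ge\mathbb Ef+cS^{-2/n}.$$

Insert the average of these two bounds in (15). ∎

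The hypotheses of Theorems 2 and 3 hold together in every dimension. Before rescaling, take

- $A=I/2$, $B=I$ and $K=0$;
- $\mathcal W=\mathcal U=[-1,1]^n$ with $p$ uniform, $\mathcal O=2\mathcal W$ and $\mathcal X=11\mathcal W$;
- $x_S=(10,\dots,10)$ and $\ell=\operatorname{dist}(x,\mathcal O)^2+\|u\|^2$.

Here $\mathcal C=\mathcal X$ and $\mathcal N=[3,7]^n$, where $\ell$ is strongly convex. So the order in Corollary 2 cannot be improved.

### B. The Margin

**Theorem 4.** *For each $G>0$, there is a problem with $n=3$ and the following properties. Assumptions 1–3 hold, the noise is uniform, and the cost is differentiable. The state $x_S\in\operatorname{int}\mathcal C$ can be steered robustly into $\mathcal O$ in one step. Yet every feasible controller that keeps the state in an RCI polytope costs at least $G\,Q^\star(x_S)>0$.*

*Proof.* We do not rescale this example. Write $x=(z,s)\in\mathbb R^2\times\mathbb R$, and let $\Theta$ be a rotation by an irrational multiple of $\pi$. Take

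$$x^+=(\Theta(z+u),0)+w,\qquad \mathcal U=[-1,1]^2,\qquad \mathcal W=\mathcal O=[-1,1]^3,\qquad \mathcal X=[-4,4]^3 .$$

Let $Kx=-z$, $x_S=(0,0,3)$, and

$$\ell(x,u)=\operatorname{dist}(x,\mathcal O)^2+\Lambda\max\{s+u_1-2,\,0\}^2 .$$

Assumptions 1–3 hold, and $u=0$ steers $x_S$ into $\mathcal O$. The set $(\mathbb B\oplus\mathcal U)\times[-4,4]$ is RCI, so $x_S\in\operatorname{int}\mathcal C$.

The input $u=(-1,0)$ costs $4$ at $x_S$ and keeps the state in this set. Afterwards $|s|\le1$, so the term with $\Lambda$ vanishes. Proposition 1, applied with $\Lambda=0$, gives $4\le Q^\star(x_S)\le C_0$ with $C_0$ independent of $\Lambda$.

Now let $P$ be the planar projection of an RCI polytope containing $x_S$. The planar disturbance set equals $\mathcal U$, so nominal successors lie in the polytope $Z=P\ominus\mathcal U$. Invariance gives

$$Z\oplus\mathcal U\subset P\subset\Theta^{-1}Z\oplus\mathcal U .$$

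By cancellation, $\Theta Z\subset Z$. If $Z\ne\{0\}$, the orbit of a point of maximal norm gives infinitely many extreme points of $Z$, which is impossible. Hence $Z=\{0\}$.

The only admissible input at $x_S$ is therefore $u=0$, which costs $4+\Lambda$. Take $\Lambda=GC_0$. ∎

Every safe set in [1] is an RCI polytope. Thus no choice of exploration or nodes gives a vanishing gap under Assumptions 1–3 and an initial controller alone.

## VII. Conclusion

Under a margin condition and with the extended learning step, the one-step MPC of [1] learns the optimal cost on the interior of the maximal RCI set. It converges geometrically, with the optimal exponent $2/n$ in both the number of nodes and the number of stored states.

We have not determined whether the logarithmic factor for general laws is necessary. The lower bound of Theorem 3 concerns $Q^j$, so the closed-loop cost may converge faster. The constants in (10) are explicit but conservative.

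## Appendix: Proof of Proposition 2

### A. Arbitrary Rules

*Part (a).* Given $w$, choose the index $m$ with probability $\mu_m(w)$. For either stated value of $\varepsilon$, we have $\mathbb P(\|\tilde w_m-w\|>\varepsilon)\le\varepsilon$. For the second value this is Markov's inequality.

Let $w'_m$ minimize $f$ over $\mathcal W\cap(\tilde w_m\oplus\varepsilon\mathbb B)$. Then $f(w'_m)\le f(w)+\mathbf 1_{\|\tilde w_m-w\|>\varepsilon}$. Take expectations.

*Part (b).* Extend $f$ to a convex $L$-Lipschitz function on $\mathbb R^n$. A vector $v$ with $\|v\|\le\delta$ is the convex combination of the points $\pm n\delta e_i$ with weights $(1\pm v_i/\delta)/(2n)$. Apply this to $v=\tilde w_m-w$ and average with the weights $\mu_m(w)$. The terms linear in $v$ cancel, which leaves

$$\sum_m\mu_m(w)f(\tilde w_m)-f(w)\le\frac1{2n}\sum_{i=1}^n\big[f(w+n\delta e_i)-2f(w)+f(w-n\delta e_i)\big].$$

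The $i$-th bracket is nonnegative, and its integral along any line parallel to $e_i$ is at most $2L(n\delta)^2$. The coordinate projections of $\mathcal W$ have volume at most $1$. Integration against $p$ gives the claim.

### B. Graded Nodes

*Part (c).* Let $r_i=\sin^2(i\pi/(2q))$ for $0\le i\le q$, and let $\mathcal I$ denote piecewise linear interpolation at these points. We first show that every continuous convex $g:[0,1]\to[0,1]$ satisfies

$$\int_0^1(\mathcal Ig-g)\le\frac{\pi^2}{4q^2}. \tag{16}$$

On an interval $[r_-,r_+]$, the area between $g$ and its chord is

$$\frac12\int_{(r_-,r_+)}(r-r_-)(r_+-r)\,g''(dr).$$

In particular, $\frac12\int_{(0,1)} r(1-r)\,g''(dr)\le1$. Write

$$r-r_-=r(1-r_-)-r_-(1-r),\qquad r_+-r=r_+(1-r)-r(1-r_+).$$

Multiplying and using the arithmetic–geometric mean inequality gives

$$(r-r_-)(r_+-r)\le\Big(\sqrt{r_+(1-r_-)}-\sqrt{r_-(1-r_+)}\Big)^2r(1-r).$$

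For consecutive grid points, the squared factor equals $\sin^2(\pi/(2q))$. Summing over the intervals proves (16).

Triangulate $\mathcal W$. For a simplex $\Delta$ with vertices $v_0,\dots,v_n$, define

$$\Phi_0=v_0,\qquad \Phi_i=(1-s_i)v_i+s_i\Phi_{i-1}.$$

The map $\Phi=\Phi_n:[0,1]^n\to\Delta$ is onto, is a bijection between the interiors, and is affine in each variable. Its Jacobian is at most $n!\operatorname{vol}\Delta$ in absolute value.

Take as nodes the images of the grid $\{r_i\}^n$ in all simplices. For each $w$, fix a simplex containing it and a preimage under $\Phi$, in a Borel way. Let $\mu(w)$ be the multilinear interpolation weights at that preimage. Multilinear interpolation reproduces $\Phi$, so this is a rule. It has $M\le Cq^n$. The partial derivatives of $\Phi$ have norm at most $1$, so $\delta\le n\pi/(2q)$.

For $f\in\mathcal F$, the function $g=f\circ\Phi$ is convex in each variable and takes values in $[0,1]$. Interpolation in one variable preserves these properties. Applying (16) to one variable at a time gives

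$$0\le\hat{\mathbb E}f-\mathbb Ef\le\bar p\,n!\operatorname{vol}(\mathcal W)\,\frac{n\pi^2}{4q^2}.$$

Doubling $q$ refines the grid, and refinement in any one variable does not increase the interpolant.

### C. Arbitrary Laws

*Part (d). Step 1: reduction to a finite law.* Take the rule of Appendix B with $q=M^4$. Its construction and its mesh bound need no density. Let $Y$ be its node set, and let $p'$ and $\mathbb E'$ be its law and expectation.

Suppose that a rule for $p'$, with coefficients defined on $Y$, satisfies $\hat{\mathbb E}g\le\mathbb E'g+\epsilon$ for all $g\in\mathcal F$. Composing the two sets of coefficients gives a rule for $p$ with the same weights.

For $f\in\mathcal F$, put $g(w)=f((1-\theta)w)$ with $\theta=M^{-2}$. By convexity, $g\le f+\theta$ and $g$ is $C/\theta$-Lipschitz on $\mathcal W$. Hence $\mathbb E'g\le\mathbb Ef+CM^{-2}$. The choice $w'_m=(1-\theta)\tilde w_m$ shows that the composed rule has accuracy $\epsilon+CM^{-2}$.

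*Step 2: the weights.* Fix a node set $Z$ containing the vertices of $\mathcal W$. For $g\in\mathcal F$, let $g^Z\in\mathcal F$ be the lower convex envelope of $g|_Z$. It satisfies $g^Z\ge g$, with equality on $Z$.

The admissible coefficients on $Y$ form a compact convex set, and the minimum of $\hat{\mathbb E}g$ over this set is $\mathbb E'g^Z$. The class $\mathcal F$ is convex, and only finitely many values of $g$ matter. By the minimax theorem, some rule attains

$$\epsilon=\sup_{g\in\mathcal F}\mathbb E'(g^Z-g). \tag{17}$$

*Step 3: covering.* We use a geometric decomposition near the boundary, as in [15]. Each barycentric coordinate $\lambda_i$ of a point of $Y$ is either $0$ or at least $q^{-2n}$.

Group the points by their simplex and by the index of a largest coordinate. Group them further by whether each other coordinate is zero and, if it is not, by the integer part of its logarithm to the base $1+1/(2n+2)$. There are $\Gamma\le C\log^nM$ groups.

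Pick a point $y$ in a group, and label its largest coordinate $0$. Since $\lambda_0(y)\ge1/(n+1)$, the box

$$|\lambda_i-\lambda_i(y)|\le\frac{\lambda_i(y)}{n+1},\qquad 1\le i\le n,$$

lies in the simplex. The concentric box of half the size contains the group. Parametrize the full box affinely by $[-1,1]^n$. In these coordinates, every $g\in\mathcal F$ is $2$-Lipschitz on the half box.

Bronshtein's theorem [14] states that uniformly bounded, uniformly Lipschitz convex functions on an $n$-dimensional cube have supremum-norm $t$-nets of size at most $\exp(Ct^{-n/2})$ for $t\le1$. Hence $\mathcal F|_Y$ has a $t$-net of size at most $e^{E_t}$, where $E_t=C\Gamma t^{-n/2}$. Enlarge $C$ so that $\sum_te^{-E_t}<1$, the sum being over $t=1,\frac12,\frac14,\dots$

*Step 4: the nodes for $n\ge2$.* Let $Z$ consist of the vertices and $\lceil M/2\rceil$ independent samples from $p'$. For each dyadic $t$, consider the sets $\{g_2-g_1>2t\}$ with $g_1,g_2$ in the $t$-net. There are at most $e^{2E_t}$ of them. Such a set of $p'$-mass at least $6E_t/M$ misses the sample with probability at most $e^{-3E_t}$. By the union bound, some sample meets all these sets, for all dyadic $t$. Fix such a sample.

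Given $g\in\mathcal F$, choose $g_1$ and $g_2$ within $t$ of $g$ and $g^Z$. The set $\{g_2-g_1>2t\}$ contains $\{g^Z-g>4t\}$. It contains no sample, because $g^Z=g$ on $Z$. Therefore $p'(g^Z-g>4t)\le6E_t/M$, and (17) gives

$$\epsilon\le C\int_0^1\min\Big\{1,\frac{\Gamma t^{-n/2}}{M}\Big\}\,dt .$$

This is $O(M^{-2/n}\log^2M)$ for $n\ge3$, and $O(M^{-1}\log^3M)$ for $n=2$.

*Step 5: the nodes for $n=1$.* Take the endpoints of $\mathcal W$ and $\lfloor M/4\rfloor$ equally spaced quantiles of $p'$. Add $\lfloor M/(4\Gamma)\rfloor$ equally spaced points in each half box, including its endpoints.

Every open gap between nodes that meets $Y$ lies in a half box. It has mass $O(1/M)$, and length $O(\Gamma/M)$ in the coordinates of that box. On the gap, $g^Z-g$ is at most this length times the increase of the slope of $g$. These increases sum to at most $4$ in each half box. Thus $\epsilon=O(\Gamma^2/M^2)=O(M^{-2}\log^2M)$. ∎
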